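# A short proof of the existence of non-uniformly hyperbolic endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Carrasco and Saghin constructed $C^1$-open sets of non-uniformly hyperbolic area-preserving endomorphisms of $\mathbb T^2$ in most homotopy classes. We give a short proof of their theorem. After one tangent coordinate is rescaled, the required expansion holds at the first iterate, because the cosine takes each value at most twice. A second short argument extends the theorem to every homotopy class of degree at least two. We also give an elementary proof of their theorem on continuity of the exponents.

## 1. Results

Let $\mu$ be Lebesgue measure on $\mathbb T^2$, and let $\mathcal E$ be the set of non-invertible $C^1$ local diffeomorphisms of $\mathbb T^2$ that preserve $\mu$. For $f\in\mathcal E$, the Furstenberg–Kesten theorem [FK] says that the Lyapunov exponents
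$$\chi^+(x)=\lim_n\tfrac1n\log\|D_xf^n\|,\qquad \chi^-(x)=-\lim_n\tfrac1n\log\|(D_xf^n)^{-1}\|$$
exist almost everywhere. They are $f$-invariant. The map is *non-uniformly hyperbolic* if $\chi^-<0<\chi^+$ almost everywhere. Following [ACS], put
$$I(x,v;f^n)=\sum_{y\in f^{-n}(x)}\frac{\log\|(D_yf^n)^{-1}v\|}{|\det D_yf^n|},\qquad c_n(f)=\inf_{x,\ \|v\|=1}I(x,v;f^n),$$
$$C_\chi(f)=\sup_{n\ge1}\frac{c_n(f)}n,\qquad \mathcal U=\{f\in\mathcal E: C_\chi(f)>0\}.$$
Each $c_n$ is continuous in the $C^1$ topology, so $\mathcal U$ is open in $\mathcal E$. For a nonsingular integer $2\times2$ matrix $E=(e_{ij})$, write
$$d=|\det E|,\qquad q=d/\gcd(e_{ij}).$$

The main theorem of [ACS] is the following.

**Theorem 1** ([ACS, Theorem A]).

(a) *Every $f\in\mathcal U$ is non-uniformly hyperbolic.*

(b) *If $E$ is not a homothety and $q>4$, then $\mathcal U$ contains maps that are real-analytically homotopic to $E$.*

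### Previous work

In [ACS], part (a) is proved by applying Oseledets' theorem on the natural extension and disintegrating the lifted measure. For part (b), $E$ is composed with a shear. The torus is divided into a critical region and two good regions, and the tangent plane into two cones. Expansion is estimated for each combination. A recursion then bounds the proportion of $n$-th preimages of a vector that lie in the good cone, and positivity follows for large $n$.

Refining this scheme, Janeiro [J] treated the homotheties $k\,\mathrm{Id}$ with $|k|\ge5$ and some classes of small degree. Ramírez and Vivas [RV] treated non-homotheties with $d>2$. To my knowledge these are the best existence results to date (see also [JS]), and all existing proofs of (b) use this cone counting. Question 1 of [ACS] asks whether $\mathcal U$ meets every homotopy class with $d\ge2$. The results above leave out $d=2$ and the homotheties with $2\le|k|\le4$.

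### What is new

Sections 2 and 3 prove Theorem 1 in full. We use the same kind of shear as [ACS], but in a suitable norm a single estimate on the first preimages suffices. The proof needs no natural extension, regions, cones or counting recursion. The only ergodic theorem it uses is the existence of $\chi^\pm$.

The remaining sections are not needed for Theorem 1. Section 4 answers Question 1 of [ACS].

**Theorem 2.** *For every integer matrix $E$ with $|\det E|\ge2$, there are real-analytic maps $f\in\mathcal U$, real-analytically homotopic to $E$, with $C_\chi(f)$ arbitrarily large.*

Section 5 reproves the continuity theorem of [ACS] without solenoids or invariant measures on projective bundles. Put $C_{\det}(f)=\sup_n\frac1n\inf_x\log|\det D_xf^n|$.

**Theorem 3** ([ACS, Theorem B]). *The functions $f\mapsto\int\chi^\pm\,d\mu$ are continuous in the $C^1$ topology on $\{f\in\mathcal E: C_\chi(f)>-\frac12C_{\det}(f)\}$.*

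We do not reprove the ergodicity results of [ACS]. Lima, Obata and Poletti [LOP] have shown that every $C^{1+\alpha}$ map in $\mathcal U$ whose linear part has no eigenvalue $\pm1$ is stably Bernoulli. Their theorem applies to our examples whenever $E$ has no such eigenvalue.

## 2. Proof of Theorem 1(a)

For bounded measurable $\varphi$, the change of variables formula gives
$$\int\varphi\,d\mu=\int\sum_{y\in f^{-n}(x)}\frac{\varphi(y)}{|\det D_yf^n|}\,d\mu(x).\tag{1}$$
Since $f$ preserves $\mu$, the weights $|\det D_yf^n|^{-1}$, $y\in f^{-n}(x)$, sum to $1$ for every $x$. In particular $|\det Df|\ge1$.

Let $v_y$ be the unit vector in the direction of $(D_yf^n)^{-1}v$. By the chain rule,
$$I(x,v;f^{n+m})=I(x,v;f^n)+\sum_{y\in f^{-n}(x)}\frac{I(y,v_y;f^m)}{|\det D_yf^n|}.\tag{2}$$
Thus $c_{n+m}\ge c_n+c_m$, and so $C_\chi=\lim c_n/n$. Changing the norm on $\mathbb R^2$ changes $c_n$ by an amount bounded independently of $n$. Hence **$C_\chi$ does not depend on the norm.**

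Let $B=\{\chi^->-C_\chi\}$ and fix a unit vector $v$. Since $f^{-1}B=B$, formula (1) gives
$$\int_B\log\|(D_yf^n)^{-1}\|\,d\mu(y)\ \ge\ \int_BI(x,v;f^n)\,d\mu(x)\ \ge\ c_n\,\mu(B).$$
Divide by $n$. Bounded convergence gives $\int_B(-\chi^-)\,d\mu\ge C_\chi\,\mu(B)$, which forces $\mu(B)=0$. So $\chi^-\le-C_\chi$ almost everywhere. Also $\chi^++\chi^-\ge0$, because $|\det Df|\ge1$. For $f\in\mathcal U$ we conclude that
$$\chi^-\le -C_\chi<0<C_\chi\le\chi^+\quad\text{almost everywhere.}\qquad\blacksquare$$

Integrating over an invariant set in this way is a standard device. It is used for expanding behaviour in [A].

## 3. Proof of Theorem 1(b)

### 3.1. The maps

In this subsection $E$ is any non-homothety with $d\ge2$. Then $q\ge2$, since $\gcd(e_{ij})^2$ divides $d$.

**Lemma.** *There is an integer row vector $\ell$ such that $\ell$ and $\ell E^{-1}$ are linearly independent, and $\ell:\mathbb T^2\to\mathbb R/\mathbb Z$ maps $\ker E=E^{-1}\mathbb Z^2/\mathbb Z^2$ onto $\frac1q\mathbb Z/\mathbb Z$.*

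*Proof.* The matrix $M=qE^{-1}=\pm\operatorname{adj}(E)/\gcd(e_{ij})$ has coprime integer entries. By the Chinese remainder theorem, there is $\ell$ with $\ell M\not\equiv0\pmod p$ for every prime $p\mid q$. The entries of $\ell M$ then generate $\mathbb Z/q\mathbb Z$, which is the second assertion.

This property depends only on $\ell$ modulo $q$. The left eigenvectors of $E$ lie on at most two lines, and two lines cannot cover $\ell+q\mathbb Z^2$. So we can arrange the first assertion as well. $\square$

Choose $w\in\mathbb R^2$ with $\ell w=0$ and $\ell E^{-1}w=-1$. For a $1$-periodic function $s:\mathbb R\to\mathbb R$, define
$$f=E\circ h,\qquad h(x)=x+s(\ell x)\,w.\tag{3}$$
The shear $h$ preserves area and has inverse $x\mapsto x-s(\ell x)w$. If $s$ is real-analytic, then $f\in\mathcal E$, and replacing $s$ by $us$, $0\le u\le1$, gives a real-analytic homotopy from $E$ to $f$.

Since $\ell\circ h=\ell$, the lemma gives:

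> **(P)** As $y$ runs over the $d$ preimages of a point under $f$, the value $\ell y$ runs over a coset $\{z+j/q:0\le j<q\}$ in $\mathbb R/\mathbb Z$, taking each value equally often.

Put $a=\operatorname{tr}E^{-1}$ and $b=\det E^{-1}=\pm1/d$, so that $E^{-2}=aE^{-1}-b\,\mathrm{Id}$. Formula (3) also defines a lift $\tilde f$ to $\mathbb R^2$, with inverse $x\mapsto E^{-1}x-s(\ell E^{-1}x)w$. In the linear coordinates $(X,Y)=(\ell E^{-1}x,\ \ell x)$ we therefore have
$$\tilde f^{-1}(X,Y)=\big(aX+s(X)-bY,\ X\big),\qquad (D_yf)^{-1}=\begin{pmatrix}a+s'(\ell y)&-b\\1&0\end{pmatrix}.\tag{4}$$

### 3.2. The one-step estimate

Let $q>4$, and take $s(z)=\frac t{2\pi}\sin2\pi z$ with $t\ge\max(1,|a|)$. On tangent vectors use the rescaled coordinates $(\xi,\eta)=(tX,Y)$ and the norm $\max(|\xi|,|\eta|)$. Then $(D_yf)^{-1}=A(\ell y)$, where
$$A(z)=\begin{pmatrix}a+t\cos2\pi z&-bt\\1/t&0\end{pmatrix}.$$
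This matrix has determinant $b$, and inverting it gives $\|A(z)^{-1}\|\le3dt$. So every unit vector $v=(\xi,\eta)$ satisfies
$$\|A(z)v\|\ge\frac1{3dt}\qquad\text{and}\qquad\|A(z)v\|\ge t\,|\xi\cos2\pi z-b\eta|-|a|.\tag{5}$$

Since $b\ne0$ and $v\neq0$, the function $z\mapsto\xi\cos2\pi z-b\eta$ has at most two zeros in $\mathbb R/\mathbb Z$. Hence the third smallest of the $q$ numbers
$$|\xi\cos2\pi(z+j/q)-b\eta|,\qquad 0\le j<q,$$
is positive. It is a continuous function of $(z,\xi,\eta)$ on a compact set, and it does not involve $t$. It is therefore at least $2\delta$, for some $\delta>0$ independent of $t$.

Take $t\ge|a|/\delta$. By (5), we have $\|Av\|\ge\delta t$ at $q-2$ points of each coset, and $\|Av\|\ge1/(3dt)$ at the other two. All preimages have the same weight $1/d$, so (P) gives
$$I(x,v;f)\ \ge\ \frac{q-2}q\log(\delta t)-\frac2q\log(3dt)\ =\ \Big(1-\frac4q\Big)\log t-\text{const}\tag{6}$$
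for every $x$ and every unit vector $v$. Since $C_\chi$ does not depend on the norm, the right side is a lower bound for $C_\chi(f)$. As $q>4$, it tends to $+\infty$ with $t$. Thus $f\in\mathcal U$ for all large $t$, and Theorem 1 is proved. $\blacksquare$

### 3.3. Two remarks

**The constants are effective.** One may take $\delta=1/(dq^2)$. Suppose three of the $q$ numbers were below $2\delta$. Two of the corresponding points lie in the same half, $[0,\frac12]$ or $[\frac12,1]$, of the circle. Their cosines differ by at least $2\sin^2(\pi/q)\ge8/q^2$. This gives $|\xi|<1/(2d)$ and then $|\eta|<d(2\delta+|\xi|)<1$, contradicting $\|v\|=1$.

The coefficient of $\log t$ in (6) equals the one in the proof in [ACS] when $q$ is even. For odd $q$, theirs is the slightly larger $1-4/(q+1)$.

**For large $t$, no map $C^1$-close to $f$ has a dominated splitting.** Domination provides a continuous invariant line field which, at each fixed point, is the eigenline of the eigenvalue of smaller modulus. Lift this field to $\mathbb R^2$ and orient it. By connectedness, the derivative preserves the orientation everywhere or reverses it everywhere. So these smaller eigenvalues have the same sign at all fixed points of the lifted map.

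By (4), the fixed points of $\tilde f$ are the points $(z,z)$ with $(1+b-a)z=\frac t{2\pi}\sin2\pi z$. For large $t$ there is one with $z=0$ and one with $z$ near $\frac12$. At these points $(Df)^{-1}$ has determinant $b$ and traces $t(1+o(1))$ and $-t(1+o(1))$ respectively. They are therefore hyperbolic saddles whose contracting eigenvalues have opposite signs. This persists under $C^1$ perturbation.

## 4. Every homotopy class: proof of Theorem 2

**Homotheties.** We have $k\,\mathrm{Id}=J^2$ for the non-homothety $J=\begin{pmatrix}0&1\\k&0\end{pmatrix}$, and $C_\chi(f^2)=\lim c_{2n}(f)/n=2C_\chi(f)$. So if $f$ works for $J$, then $f^2$ works for $k\,\mathrm{Id}$. In particular, the case $|k|\ge5$ of [J] already follows from Theorem 1.

From now on $E$ is a non-homothety, and we use Section 3.1. Fix an integer $t>|a|+4$. For $0<r\le1$, let $f_r$ be the map (3) with
$$s_r(z)=\sqrt2+\frac t{2\pi}\arccos(r\cos2\pi z).$$
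For $r<1$ this function is real-analytic, and
$$s_r'(z)=\frac{t\,r\sin2\pi z}{\sqrt{1-r^2\cos^22\pi z}},\qquad|s_r'|\le t.$$
As $r\to1$, the functions $s_r$ converge uniformly to $s_1(z)=\sqrt2+t\operatorname{dist}(z,\mathbb Z)$, and $|s_r'|\to t$ locally uniformly outside $\frac12\mathbb Z$. Call a point $y$ *flat* for $f_r$ if $|s_r'(\ell y)|<t-1$.

Ramírez and Vivas [RV] smooth a piecewise linear shear whose parameters exclude three consecutive visits to the corners. We follow that idea, but exclude three visits at arbitrary times.

**Step 1. Every orbit segment of $f_1$ has $\ell y\in\frac12\mathbb Z$ at no more than two times.**

Lift the segment to $\mathbb R^2$, index it backwards, and put $z_m=\ell y_m\in\mathbb R$. By (4), at interior indices,
$$z_{m+1}+bz_{m-1}=(a\pm t)z_m+\sqrt2+(\text{an integer}),$$
where the sign depends on $m$. Choose a $\mathbb Q$-linear map $\phi:\mathbb R\to\mathbb Q$ with $\phi(1)=0$ and $\phi(\sqrt2)=1$. Since $a,b,t$ are rational, the numbers $u_m=\phi(z_m)$ satisfy
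$$u_{m+1}+bu_{m-1}=(a\pm t)u_m+1.\tag{7}$$

Suppose $z_i,z_j,z_k\in\frac12\mathbb Z$ with $i<j<k$. Then $u_i=u_j=u_k=0$. Let $U=\max_{i\le m\le k}|u_m|$. Equation (7) at $j$ gives $1\le2U$. So the maximum is attained at an index strictly between $i$ and $k$, and there (7) gives
$$(t-|a|)U\le2U+1\le4U.$$
This contradicts the choice of $t$.

**Step 2. Given $n$, if $r<1$ is close enough to $1$, every orbit segment of $f_r$ with $n$ terms has at most two flat terms.**

Otherwise, take offending segments along a sequence $r\to1$. After passing to a subsequence, they are flat at the same three indices and converge to an orbit segment of $f_1$. At those indices the limit has $\ell y\in\frac12\mathbb Z$, contradicting Step 1.

**Step 3. Growth.**

Fix $n$ and $r$ as in Step 2. Use the norm $\max(|X|,|Y|)$, and put $\mathcal C=\{|X|\ge|Y|\}$ and $\lambda=t-|a|-2>2$. By (4), the pullback of $v=(X,Y)$ to a preimage $y$ is
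$$v'=\big(s_r'(\ell y)X+(aX-bY),\ X\big).$$
We need three facts, which are analogues of the cone estimates in [ACS].

1. Always $\|v'\|\ge\|v\|/(2dt)$, as one sees by inverting the matrix in (4).
2. If $v\in\mathcal C$ and $y$ is not flat, then $v'\in\mathcal C$ and $\|v'\|\ge\lambda\|v\|$, by the triangle inequality.
3. For every point and every $v$, some preimage $y$ is flat or has $v'\in\mathcal C$.

To prove the third fact, note that $\sum_j\sin2\pi(z+j/q)=0$. By (P), one preimage has $s_r'(\ell y)\ge0$ and one has $s_r'(\ell y)\le0$. So we can choose $y$ with $s_r'(\ell y)X\cdot(aX-bY)\ge0$. If this $y$ is not flat, the first coordinate of $v'$ has modulus at least $(t-1)|X|$, so $v'\in\mathcal C$.

Start from any point $y_0$ and unit vector $v_0$. Choose successive preimages $y_1,\dots,y_n$ uniformly at random, and let $v_i$ be the pulled-back vectors. Then $I(y_0,v_0;f_r^n)=\mathbb E\log\|v_n\|$.

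Let $p_i=\mathbb P(y_i\text{ is flat})$ and $\beta_i=\mathbb P(v_i\notin\mathcal C)$. Step 2 gives $\sum_{i=1}^np_i\le2$, and facts 2 and 3 give
$$\beta_i\le p_i+(1-1/d)\,\beta_{i-1}.$$
Summing, and using $\beta_0\le1$, we get $\sum_{i=0}^n\beta_i\le3d$.

The $i$-th step expands by at least $\lambda$ unless $v_{i-1}\notin\mathcal C$ or $y_i$ is flat. The expected number of such exceptions is at most $3d+2$. By fact 1,
$$C_\chi(f_r)\ \ge\ \frac{c_n(f_r)}n\ \ge\ \log\lambda-\frac{(3d+2)\log(2dt\lambda)}n.$$
Choosing first $t$, then $n$, then $r$ makes this as large as we wish. $\blacksquare$

## 5. Continuity: proof of Theorem 3

The functions $L_n(f)=\int\log\|(Df^n)^{-1}\|\,d\mu$ are continuous in $f$ and subadditive in $n$, and $L_n/n\to-\int\chi^-d\mu$. We show that this convergence is locally uniform. The tool is a small-moment estimate of the kind used by Le Page [LP] for random matrix products.

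Starting from $y_0=x$, choose $y_i\in f^{-1}(y_{i-1})$ at random with probability $|\det D_{y_i}f|^{-1}$. Use the Euclidean norm, fix a unit vector $v$, and put
$$A_n=(D_{y_n}f^n)^{-1},\qquad Z_n=\frac{|\det A_n|}{\|A_nv\|^2}.$$
Then $\mathbb E\log Z_m\le-\inf\log|\det Df^m|-2c_m(f)$.

Let $f_0$ satisfy $C_\chi(f_0)>-\frac12C_{\det}(f_0)$. By superadditivity, the suprema defining $C_\chi$ and $C_{\det}$ are limits. So there are $m\ge1$, $\gamma>0$, $R>1$ and a neighbourhood of $f_0$ in $\mathcal E$ on which
$$\mathbb E\log Z_m\le-\gamma\quad\text{for all }(x,v),\qquad\|(Df)^{\pm1}\|\le R.$$
All constants below are uniform in $(x,v)$ and over this neighbourhood.

**A moment bound.** We have $R^{-2}\le Z_{n+1}/Z_n\le R^2$ and $Z_0=1$. Since $e^u\le1+u+u^2$ for $|u|\le1$, a small enough $\alpha\in(0,1)$ satisfies
$$\mathbb EZ_m^\alpha\le1-\alpha\gamma+\alpha^2(2m\log R)^2=:\rho<1.$$
The ratio $Z_{n+m}/Z_n$ is the variable $Z_m$ for the process restarted at $(y_n,A_nv/\|A_nv\|)$. Hence $\mathbb EZ_{n+m}^\alpha\le\rho\,\mathbb EZ_n^\alpha$, and $\sum_n\mathbb EZ_n^\alpha\le C_0$ for some constant $C_0$.

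**Comparing $\|A_n\|$ with $\|A_nv\|$.** Let $v^\perp$ be a unit vector orthogonal to $v$. Write $A_nv^\perp=\tau_nA_nv+e_n$ with $e_n\perp A_nv$. Then $\tau_0=0$ and $\|e_n\|=Z_n\|A_nv\|$. Applying the next matrix gives
$$|\tau_{n+1}-\tau_n|\le\frac{R\,\|e_n\|}{\|A_{n+1}v\|}\le R^2Z_n.$$
Therefore
$$\|A_n\|\le(1+|\tau_n|+Z_n)\,\|A_nv\|\le2R^2\,\|A_nv\|\sum_{k=0}^nZ_k.$$
Put $F_n(x)=\mathbb E\log\|A_n\|$. By Jensen's inequality and $(\sum Z_k)^\alpha\le\sum Z_k^\alpha$,
$$0\le F_n(x)-I(x,v;f^n)\le C:=\log(2R^2)+\alpha^{-1}\log C_0.$$

**Conclusion.** Inserting this bound in (2) gives
$$F_{n+k}(x)\ge F_n(x)+\mathbb EF_k(y_n)-2C.$$
Integrating in $x$ and using (1), we get $L_{n+k}\ge L_n+L_k-2C$. Thus $L_n-2C$ is superadditive while $L_n$ is subadditive, and so
$$0\le\frac{L_n(f)}n+\int\chi^-d\mu\le\frac{2C}n.$$
Hence $\int\chi^-d\mu$ is continuous near $f_0$. So is $\int\chi^+d\mu=\int\log|\det Df|\,d\mu-\int\chi^-d\mu$. $\blacksquare$
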